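\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\e}{\varepsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\Ss}{\mathbb S^2}
\newcommand{\RR}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Area}{Area}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{claim}[equation]{Claim}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\title[A short proof of the Nazarov--Sodin theorem]
{A short proof of the Nazarov--Sodin theorem\\ on random spherical harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nazarov and Sodin proved that the number of nodal components of a
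Gaussian spherical harmonic of degree $n$, divided by $n^2$,
concentrates exponentially around a positive constant. We give a
short proof. The number of nodal loops in a disk of radius comparable
to $1/n$ is placed between two Lipschitz functionals, which are then
averaged over rotations. This yields the concentration and the limit
at the same time, and it also improves the rate.
\end{abstract}

\maketitle

\section{Introduction}

Denote by $\HH_n$ the space of real spherical harmonics of degree
$n\ge1$ on $\Ss$, with the $L^2$-norm $\|\cdot\|$ of the uniform
probability measure. Choose an orthonormal basis $\{Y_k\}$ and
independent centered Gaussian variables $\xi_k$ of variance
$\frac1{2n+1}$, and put
\[
f=\sum_{k=-n}^n \xi_kY_k\,.
\]
We are interested in the number $N(f)$ of connected components of the
zero set $Z(f)$. Confirming a prediction of Bogomolny and
Schmit~\cite{BS}, Nazarov and Sodin~\cite{NS} proved the following.

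\begin{thm}\label{thm.main}
There is a number $a>0$ with the following property. For each $\e>0$,
one can find $c(\e),C(\e)>0$ such that, for all $n$,
\[
\PP\Big\{\Big|\frac{N(f)}{n^2}-a\Big|>\e\Big\}\le C(\e)e^{-c(\e)n}\,.
\]
Moreover, $\E N(f)/n^2\to a$ as $n\to\infty$.
\end{thm}

The proof in \cite{NS} applies Gaussian isoperimetry twice. The first
application shows that harmonics with many nearly singular zeros are
exponentially rare. The second, combined with a perturbation estimate
for the remaining harmonics, gives concentration near the median. Seven
parameters have to be balanced on the way, and convergence of the
medians takes a separate argument. To our knowledge, this has remained
the only route to exponential concentration of the nodal count.
Rozenshein~\cite{Roz} followed it on the torus, and Priya~\cite{Priya}
in the plane and in small spherical disks. The later ergodic approach of
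Nazarov and Sodin~\cite{NS2} covers far more general ensembles, but gives
no exponential bound.

Another line of work looks at an eigenfunction, on the scale of its
wavelength, from a randomly chosen point. Bourgain~\cite{Bourgain} used
this idea to count nodal domains on the torus. Ingremeau~\cite{Ing}
showed that, in analytic planar domains, convergence of this local
picture to the random plane wave determines the asymptotics of the
count. Angst and Poly~\cite{AP} and Gass~\cite{Gass} proved almost sure
convergence of the local picture for random functions, and
Sartori~\cite{Sar} used the same point of view to study $\E N(f)$ for
non-Gaussian coefficients.

The observation of this note is that the local picture converges
\emph{with exponentially high probability}, and that this is all
Theorem~\ref{thm.main} requires. We need no exceptional set of unstable
harmonics, no medians, no coupling of different degrees and no ergodic
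theorem. About singular zeros, we only need to know that almost surely
there are none.

\begin{rem}\label{rem.rate}
The argument of \cite{NS} gives $c(\e)\gtrsim\e^{15}$, and its authors
asked for a smaller power. In Section~\ref{sec.rate}, which is not
needed for Theorem~\ref{thm.main}, we check that the present proof gives
$c(\e)\gtrsim \e^{10}/\log^2(1/\e)$ for $\e\le\frac12$. We do not
estimate $C(\e)$.
\end{rem}

There are three steps.

\smallskip\par\noindent{\bf I}. The number of nodal loops of a rescaled
harmonic in a disk of radius $R$ is at most $R^2$. This count is almost
surely continuous at the random plane wave, and its mean there is
positive.

\smallskip\par\noindent{\bf II}. The average over rotations of any
bounded, almost surely continuous functional of the rescaled harmonic
concentrates exponentially around its mean for the random plane wave.

\smallskip\par\noindent{\bf III}. After normalization, the averaged loop
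count differs from $N(f)/n^2$ by at most $13/R$.

\smallskip
The ideas in steps I and III (stability of regular zeros, the area
bound, the radial barrier and the integral-geometric sandwich) come
from \cite{NS,NS2}; we prove the versions we use. The simplification
lies in step II. It combines the Lipschitz approximation familiar from
the portmanteau theorem with concentration of an empirical measure
tested against Lipschitz functions, as Guionnet and Zeitouni~\cite{GZ}
did for random matrices. Recently, Hegde~\cite{Hegde} applied Gaussian
concentration to an average of local Lipschitz scores in order to bound
the probability that a large ball contains no critical point.

\subsection*{Notation}
The letters $c$ and $C$ without arguments stand for positive absolute
constants, not necessarily the same at each occurrence. We write
$A\lesssim B$ for $A\le CB$, and $A\simeq B$ for
$A\lesssim B\lesssim A$. The closed disk of radius $R$ about the origin
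of $\RR^2$ is $D=D(R)$, and we always take $R\ge4$. The norm in $C^1(D)$
is $\|H\|_{C^1}=\max_D\max(|H|,|\nabla H|)$, and $H'$ is the derivative
of $H$ along $\partial D$ with respect to arc length. Distances on $\Ss$
are geodesic, and $\mathcal D(x,r)$ is the open spherical disk with
center $x$ and radius $r$ (empty if $r\le0$). The Haar probability
measure on $SO(3)$ is $dg$.

\section{Main tools}

\subsection{Spherical harmonics}
Each $h\in\HH_n$ is the restriction of a polynomial of degree $n$ and
satisfies $\Delta_{\Ss}h+n(n+1)h=0$. We view it through the scaled
stereographic chart
\[
s_n(u)=\frac{(4nu,\ 4n^2-|u|^2)}{4n^2+|u|^2}\in\Ss,\qquad u\in\RR^2 .
\]
This map is conformal and multiplies lengths by
$\frac1n\big(1+\frac{|u|^2}{4n^2}\big)^{-1}$. For $g\in SO(3)$, put
$h_g=h\circ g\circ s_n$. Then
\begin{equation}\label{eq.helm}
\Delta h_g+V_nh_g=0,\qquad
V_n(u)=\Big(1+\frac1n\Big)\Big(1+\frac{|u|^2}{4n^2}\Big)^{-2}\le2\,.
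\end{equation}

\begin{claim}[Mean square estimate]\label{cl.mean}
For every $h\in\HH_n$,
\[
\int\|h_g\|_{C^2(D)}^2\,dg\lesssim R^2\|h\|^2 .
\]
\end{claim}

\begin{proof}
The derivatives of $V_n$ of each order are bounded uniformly in $n$ and
$u$. So the interior elliptic estimates \cite[\S\,6.3.1]{Evans} and the
Sobolev embedding, applied in unit disks, give
$\|h_g\|^2_{C^2(D)}\lesssim\int_{D(R+1)}h_g^2$. For each $u$, the point
$gs_n(u)$ is uniformly distributed on $\Ss$, so
$\int h_g(u)^2\,dg=\|h\|^2$.
\end{proof}

We also use the Faber--Krahn inequality \cite[Chapter~IV]{Chavel}. If
$\Omega\subset\RR^2$ is a bounded domain with smooth boundary and
$H\in C^1(\overline\Omega)$ vanishes on $\partial\Omega$, then
\begin{equation}\label{eq.FK}
\Area(\Omega)\int_\Omega|\nabla H|^2\ge\pi j^2\int_\Omega H^2 ,
\end{equation}
where $j=2.40\ldots$ is the first zero of the Bessel function $J_0$.

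\subsection{Probabilistic claims}
The first two claims are textbook results; see
\cite[Theorem~5.6]{BLM} and \cite[Proposition~6.11]{AW}.

\begin{claim}[Gaussian concentration]\label{cl.gauss}
If $\Psi\colon\HH_n\to\RR$ is $K$-Lipschitz and $t>0$, then
$\PP\{\Psi(f)\le\E\Psi(f)-t\}\le e^{-nt^2/K^2}$.
\end{claim}

\begin{claim}[Bulinskaya's lemma]\label{cl.bul}
Let $Y\colon\RR^d\to\RR^{d+1}$ be a random $C^1$ map. If the vectors
$Y(u)$ have densities that are bounded locally uniformly in $u$, then
almost surely $Y$ has no zeros.
\end{claim}

The law of $f$ is rotation invariant, and its covariance is
$P_n(\cos\dist(x,y))$, where $P_n$ is the Legendre polynomial. In
particular, each $f_g$ has the same law as $F_n=f\circ s_n$. Let $F$ be
the \emph{random plane wave}, that is, the smooth centered Gaussian
function on $\RR^2$ with covariance $J_0(|u-v|)$.

\begin{claim}[Scaling limit]\label{cl.limit}
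For each $R$, the functions $F_n$ converge to $F$ in distribution in
$C^1(D)$.
\end{claim}

\begin{proof}
We have $n\dist(s_n(u),s_n(v))\to|u-v|$, and $P_n(\cos\frac tn)\to J_0(t)$
locally uniformly (the Mehler--Heine formula
\cite[Theorem~8.1.1]{Szego}). Hence the covariances converge, and with
them the finite-dimensional distributions. By Claim~\ref{cl.mean},
$\E\|F_n\|^2_{C^2(D)}\lesssim R^2$. Bounded subsets of $C^2(D)$ are
precompact in $C^1(D)$, so the laws of $F_n$ are tight.
\end{proof}

\section{The number of loops in a disk}

Call $H\in C^1(D)$ \emph{regular} if $(H,\nabla H)$ has no zeros in $D$
and $(H,H')$ has no zeros on $\partial D$. The zero set $Z(H)\subset D$
then consists of finitely many disjoint curves: arcs with ends on
$\partial D$, and loops that do not meet $\partial D$. Let $\nu(H)$ be
the number of loops. Define
\[
\phi(H)=\phi_R(H)=\min\big(\nu(H)/R^2,\,1\big)
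\]
if $H$ is regular, and $\phi(H)=0$ otherwise.

\begin{claim}[Stability]\label{cl.stable}
The regular functions form an open subset of $C^1(D)$, on which $\nu$
is locally constant. Thus $\phi$ is a Borel function, continuous at
every regular $H$.
\end{claim}

\begin{proof}
Let $H$ be regular. There is a smooth vector field $v$ on $D$, tangent
to $\partial D$, with $\partial_vH>0$ on $Z(H)$: take a constant field
near each interior zero and a rotation field near each boundary zero,
and glue them by a partition of unity. For small $\eta>0$, we have
$\partial_vH>0$ on the compact set $T=\{|H|\le\eta\}$. The flow of $v$
preserves $D$ and $\partial D$, so $T$ is a disjoint union of flow
segments, along each of which $H$ grows from $-\eta$ to $\eta$.

If $G$ is close enough to $H$ in $C^1(D)$, then $|G-H|<\eta$ on $D$ and
$\partial_vG>0$ on $T$. Hence $G$ has no zeros outside $T$, is regular,
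and has exactly one zero on each segment. By the implicit function
theorem, sliding along the segments is a homeomorphism of $Z(H)$ onto
$Z(G)$. It takes $Z(H)\cap\partial D$ onto $Z(G)\cap\partial D$, so
$\nu(G)=\nu(H)$.
\end{proof}

\begin{claim}[Regularity]\label{cl.reg}
Each of the functions $F$ and $F_n$ is almost surely regular.
\end{claim}

\begin{proof}
These functions have variance $1$ everywhere, so at each point the value
is independent of the gradient. By isotropy, the gradient has covariance
matrix $\frac12I$ for $F$ and $\frac12V_n(u)I$ for $F_n$. Apply
Claim~\ref{cl.bul} with $d=2$ in the plane and with $d=1$ along
$\partial D$.
\end{proof}

\begin{claim}[Upper bound]\label{cl.upper}
If $h\in\HH_n$ and $h_g$ is regular, then $\nu(h_g)\le R^2$, and so
$\nu(h_g)=R^2\phi(h_g)$.
\end{claim}

\begin{proof}
Each loop is the outer boundary of a nodal domain $\Omega\subset D$, and
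different loops give disjoint domains. By \eqref{eq.helm} and Green's
formula, $\int_\Omega|\nabla h_g|^2\le2\int_\Omega h_g^2$. So
\eqref{eq.FK} gives $\Area(\Omega)\ge\pi$, while $\Area(D)=\pi R^2$.
\end{proof}

\begin{claim}[Lower bound]\label{cl.lower}
$\E\phi(F)>0$.
\end{claim}

\begin{proof}
Write $F(u)=F(0)J_0(|u|)+G(u)$. The function $G$ is uncorrelated with
$F(0)$, hence independent of it. Therefore the event
$F(0)>4\max_{|u|=3}|G(u)|$ has positive probability. Since
$J_0(3)<-\frac14$, on this event $F$ is positive at the origin and
negative on the circle $|u|=3$. If $F$ is also regular, this circle
encloses a loop of $Z(F)$.
\end{proof}

\section{Exponential concentration of local averages}

For a Borel function $\psi\colon C^1(D)\to[0,1]$ and $h\in\HH_n$, put
\[
A\psi(h)=\int\psi(h_g)\,dg\,.
\]

\begin{lemma}[Main lemma]\label{lemma}
Suppose that $F$ is almost surely a point of continuity of $\psi$. Then,
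for each $\delta>0$, there is $\kappa>0$ such that, for all large $n$,
\[
\PP\big\{|A\psi(f)-\E\psi(F)|>3\delta\big\}\le2e^{-\kappa n}.
\]
\end{lemma}

\begin{proof}
It suffices to bound the lower tail by $e^{-\kappa n}$, since we may
replace $\psi$ by $1-\psi$. For $L>0$, put
\[
\psi^L(H)=\inf_{G\in C^1(D)}\big[\psi(G)+L\|H-G\|_{C^1}\big].
\]
This function is $L$-Lipschitz, $0\le\psi^L\le\psi$, and $\psi^L\to\psi$
as $L\to\infty$ at each point of continuity of $\psi$. By dominated
convergence, we can fix $L$ so that
\begin{equation}\label{eq.L}
\E\psi^L(F)\ge\E\psi(F)-\delta .
\end{equation}
Then, by Claim~\ref{cl.limit}, for all large $n$,
\[
\E A\psi^L(f)=\E\psi^L(F_n)\ge\E\psi(F)-2\delta .
\]
By Claim~\ref{cl.mean} and the Cauchy--Schwarz inequality, for
$h,k\in\HH_n$,
\[
|A\psi^L(h)-A\psi^L(k)|\le L\int\|(h-k)_g\|_{C^1}\,dg\le CRL\,\|h-k\| .
\]
Since $A\psi\ge A\psi^L$, Claim~\ref{cl.gauss} gives
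\[
\PP\big\{A\psi(f)<\E\psi(F)-3\delta\big\}
\le\PP\big\{A\psi^L(f)<\E A\psi^L(f)-\delta\big\}\le e^{-\kappa n}
\]
with $\kappa=\delta^2/(CRL)^2$.
\end{proof}

\section{From the local count to the limit $a$}

\subsection{Integral geometry}

\begin{claim}\label{cl.IG}
If $n\ge R^2$, then almost surely
\[
0\le\frac{N(f)}{n^2}-4A\phi_R(f)\le\frac{13}R\,.
\]
\end{claim}

\begin{proof}
By Claim~\ref{cl.reg} and Fubini's theorem, almost surely $f_g$ is
regular for almost every $g$. Fix such an $f$. It has no singular zeros,
so $Z(f)$ is a finite union of disjoint loops $\Gamma$.

A uniformly random great circle separates two points at distance $d$
with probability $d/\pi$, so it meets $\Gamma$ with probability at least
$\frac1\pi\diam\Gamma$. On any great circle, $f$ is a trigonometric
polynomial of degree at most $n$, which either has at most $2n$ zeros or
vanishes identically. In both cases, the circle meets at most $2n$
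loops. Hence
\begin{equation}\label{eq.diam}
\sum_\Gamma\diam\Gamma\le2\pi n\,.
\end{equation}

A spherical disk of radius $t$ has normalized area $S(t)=\sin^2\frac t2$.
The disk $s_n(D)$ has radius $r<\frac\pi2$, where
$\tan\frac r2=\frac R{2n}$. Thus
\[
S(r)=\frac{R^2}{4n^2+R^2}\,,\qquad \frac{S'(r)}{S(r)}=\frac{2n}R\,.
\]
Let $p(\Gamma)$ be the normalized area of the set
$\{x\colon\Gamma\subset\mathcal D(x,r)\}$. For any $y\in\Gamma$, this set
contains $\mathcal D(y,r-\diam\Gamma)$ and is contained in
$\mathcal D(y,r)$. Since $S$ is convex on $[0,r]$, we get
\[
0\le1-\frac{p(\Gamma)}{S(r)}\le\frac{2n}R\diam\Gamma .
\]
By Claim~\ref{cl.upper},
$\sum_\Gamma p(\Gamma)=\int\nu(f_g)\,dg=R^2A\phi_R(f)$. So summation over
$\Gamma$ and \eqref{eq.diam} give
\[
0\le N(f)-(4n^2+R^2)A\phi_R(f)\le\frac{4\pi n^2}R\,.
\]
Divide by $n^2$ and use that $0\le A\phi_R\le1$ and $R^2/n^2\le1/(4R)$.
\end{proof}

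\subsection{Proof of Theorem~\ref{thm.main}}
Put
\[
a_R=4\,\E\phi_R(F),\qquad a=\sup_{R\ge4}a_R\,.
\]
Then $a\le4$, and $a>0$ by Claim~\ref{cl.lower}. By
Claims~\ref{cl.stable} and~\ref{cl.reg}, Lemma~\ref{lemma} applies to
each $\phi_R$. In particular, $4A\phi_R(f)\to a_R$ in probability.

For any $R,Q\ge4$ and large $n$, Claim~\ref{cl.IG} gives
$4A\phi_Q(f)\le4A\phi_R(f)+13/R$ almost surely. Hence
$a_Q\le a_R+13/R$, and so $0\le a-a_R\le13/R$. Comparing this with
Claim~\ref{cl.IG}, we see that, for $n\ge R^2$, almost surely
\[
\Big|\frac{N(f)}{n^2}-a\Big|
\le4\,\big|A\phi_R(f)-\E\phi_R(F)\big|+\frac{13}R\,.
\]
We may assume that $\e\le\frac12$. Take $R=26/\e$ and $\delta=\e/24$.
By Lemma~\ref{lemma}, for all large $n$ the right-hand side exceeds $\e$
with probability at most $2e^{-\kappa n}$. Set $c(\e)=\kappa$, and choose
$C(\e)\ge2$ large enough to cover the finitely many remaining $n$.

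Finally, Claim~\ref{cl.IG} with $R=4$ shows that $N(f)/n^2\le8$ almost
surely for $n\ge16$. Therefore the means converge to $a$ as well.
\hfill$\Box$

\section{An explicit rate}\label{sec.rate}

Here we justify Remark~\ref{rem.rate}. Keep $R=26/\e$ and
$\delta=\e/24\simeq1/R$. We have to find $L$ such that \eqref{eq.L} holds
for $\psi=\phi$ and for $\psi=1-\phi$. Let $\tau(H)$ be the smaller of
the numbers
\[
\min_D\max(|H|,|\nabla H|)\qquad\text{and}\qquad
\min_{\partial D}\max(|H|,|H'|).
\]
The open ball of radius $\tau(H)$ about $H$ in $C^1(D)$ is connected and
consists of regular functions. By Claim~\ref{cl.stable}, $\psi$ is
constant on it. Hence $\psi^L(H)=\psi(H)$ whenever $\tau(H)\ge1/L$, and
it suffices to have $\PP\{\tau(F)<1/L\}\le\delta$.

Let $M$ be the maximum over $D(R+1)$ of $|\nabla F|$ and of the operator
norm of the Hessian of $F$. Cover $D(R+1)$ by $CR^2$ unit disks. The
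norm of a Gaussian vector in a separable Banach space has a Gaussian
tail (Fernique's theorem), so by stationarity
\[
\PP\{M>K\}\le CR^2e^{-cK^2}\le\delta/2
\]
for some $K\ge1$ with $K^2\simeq\log R$.

Suppose that $M\le K$ and $\tau(F)<t\le1$. Then $|F''|\le2K$ on
$\partial D$, and one of the following holds:

\smallskip\par\noindent{\bf (i)} $|F|,|\nabla F|\le2t$ on a disk of
radius $t/K$ contained in $D(R+1)$;

\smallskip\par\noindent{\bf (ii)} $|F|,|F'|\le3t$ on an arc of
$\partial D$ of length $t/K$.

\smallskip\par\noindent
The vector $(F(u),\nabla F(u))$ has a bounded density. So the part of
$D(R+1)$ where the inequalities in (i) hold has mean area
$\lesssim R^2t^3$, and the part of $\partial D$ where those in (ii) hold
has mean length $\lesssim Rt^2$. By Markov's inequality,
\[
\PP\{\tau(F)<t\}\le\frac\delta2+C\big(R^2K^2t+RKt\big).
\]
This is at most $\delta$ for $t=c/(R^3\log R)$. Taking $L=1/t$, we obtain
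\[
c(\e)=\frac{\delta^2}{(CRL)^2}\simeq\frac1{R^{10}\log^2R}
\simeq\frac{\e^{10}}{\log^2(1/\e)}\,.
\]

\end{document}
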